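\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, a4wide, tikz, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\title{Cluster algebras from surfaces: one graph for all cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tT}{\widetilde T}
\newcommand{\tU}{\widetilde U}
\newcommand{\nt}[1]{#1^{\bowtie}}
\newcommand{\dt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cro}{cr}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
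\newcommand{\para}[1]{\medskip\noindent\textbf{#1~---}}

\begin{document}

\begin{abstract}
To each seed of a cluster algebra from a marked surface or orbifold, with arbitrary coefficients, we attach one explicit bipartite graph. Every cluster variable is a normalized perfect matching enumerator of this graph with two vertices deleted. The graph is periodic, with a fundamental domain of size linear in the rank, and in type~$D_n$ it reduces to a planar graph with $4n+4$ vertices. This sharpens a type~$D$ theorem of C.~Ceballos and V.~Pilaud, and extends it to all non-exceptional finite mutation types of rank at least three. We also decide when the deleted vertices can simply be the two tagged endpoints of the arc. This can always be achieved with a non-bipartite graph. Outside two degenerate cases, it can be achieved with a bipartite graph if and only if the coefficients have trivial monodromy around each puncture.
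\end{abstract}

\maketitle

A \defn{cluster algebra}~\cite{FZ1} is generated by \defn{cluster variables}, which are produced from an initial \defn{seed} by iterated mutations. S.~Fomin and A.~Zelevinsky proved that each of them is a Laurent polynomial in the initial variables. One would like to read all these Laurent polynomials from a single combinatorial object, built once from the seed.

In type~$A$ such an object was found by G.~Carroll and G.~Price~\cite{CarrollPrice, Propp}. A seed is a triangulated polygon, and the object is its vertex-triangle incidence graph. The variable of a diagonal enumerates the perfect matchings that remain when its two endpoints are deleted. C.~Ceballos and V.~Pilaud~\cite[Section~3]{CeballosPilaud} carried this over to type~$D$ by opening a centrally symmetric pseudotriangulation. Their theorem has three limitations within type~$D$. Two graphs may be needed for one seed. For the central chords whose type differs from that of the opening, the matchings give a product of two cluster variables, so that a polynomial division remains to be done. Finally, the only coefficients allowed are those of the boundary edges.

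Many expansion formulas are now known for type~$D$, and more generally for surfaces and orbifolds. They use snake and loop graphs~\cite{MSW, Wilson, BKKOY}, incidence graphs~\cite{Yurikusa}, mixed dimers~\cite{MusikerWright}, or posets~\cite{PRS, OY}. Each of them builds a new graph or poset for every cluster variable. To our knowledge, no formula with a single graph was known for punctured surfaces.

In this paper we remove the three limitations, as well as the restriction to type~$D$. After recalling the surface model in Section~\ref{sec:model}, we obtain the following results.
\begin{enumerate}[1.]
\item For any seed from a surface or an orbifold, and any coefficients, one bipartite graph gives all cluster variables after deletion of two vertices (Theorem~\ref{thm:main}, proved in Section~\ref{sec:exchange}). All perfect matchings are counted, and we only divide by monomials.
\item In type~$D_n$, a planar subgraph with $4n+4$ vertices suffices (Corollary~\ref{cor:typeD}). For any surface, the graph can be made planar if parallel edges are allowed (Proposition~\ref{prop:planar}).
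\item Our graph has several vertices for each notched endpoint. We determine when one is enough, and show that in type~$D$ our vertices serve as many consecutive arcs as is possible in a bipartite graph (Theorem~\ref{thm:endpoints}).
\end{enumerate}

By the classification of A.~Felikson, M.~Shapiro and P.~Tumarkin~\cite{FeSTunfoldings, FeST}, surfaces and orbifolds account for all indecomposable mutation-finite exchange matrices of rank at least~$3$, except those whose diagram lies in one of $18$ exceptional classes. We do not treat these classes, which include $E_6$, $E_7$, $E_8$ and~$F_4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Surface model}
\label{sec:model}

Let $(\PP,\oplus,\cdot)$ be any semifield. A seed consists of variables~$x_e$, coefficients~$y_e\in\PP$, and an exchange matrix~$B=(b_{ef})$. With $[b]_+=\max(b,0)$, the mutation at~$e$ mutates~$B$ and sets
\begin{equation}
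\label{eq:mutation}
x_ex_e'=\frac{y_e\prod_f x_f^{[b_{fe}]_+}+\prod_f x_f^{[-b_{fe}]_+}}{y_e\oplus1},
\qquad y_e'=y_e^{-1},
\qquad y_f'=y_f\,y_e^{[b_{ef}]_+}(y_e\oplus1)^{-b_{ef}}
\end{equation}
for $f\ne e$, see~\cite{FZ4}. Let $\cF$ be the field of rational functions in the initial variables over the fraction field~$\QQ\PP$ of~$\ZZ\PP$. A \defn{monomial} is an element of~$\PP$ times a Laurent monomial in the initial variables. An element of~$\cF$ is \defn{positive} if it is a quotient of two non-empty sums of monomials. Replacing each variable by~$1$ and $+$ by~$\oplus$ defines a semifield morphism~$\pi$ from the positive elements to~$\PP$. We write $F\doteq F'$ when $F/F'\in\PP$.

Let $S$ be a compact connected oriented surface with a finite non-empty set of \defn{marked points}, at least one on each boundary component. Interior marked points are \defn{punctures}. We also allow finitely many interior \defn{cone points} of order~$2$, which are the orbifold points of weight~$1/2$ of~\cite{FeST}. (For weight~$2$, see Remark~\ref{rem:weight2}.) As usual, we exclude spheres with at most three punctures and cone points in total, monogons with at most one, and digons and triangles with none.

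We lift everything to the orbifold universal cover of~$S$ minus its punctures. The lifts of the marked points, punctures included, form a cyclically ordered set~$V$, on which the deck group~$\Gamma$ acts. An arc lifts to \defn{chords}~$[u,v]$ with $u\ne v$ in~$V$. If the arc ends at a cone point, each of these chords is reversed by an involution of~$\Gamma$. A triangulation~$U$ lifts to a triangulation~$\tU$ with vertex set~$V$, whose dual graph is a tree. An internal edge~$e$ of~$\tU$ is the diagonal~$[1,3]$ of a quadrilateral with counterclockwise vertices~$1,2,3,4$. For a function~$\phi$ on edges, we define the \defn{cross-ratio}
\[
\cro_e(\phi)=\frac{\phi_{12}\,\phi_{34}}{\phi_{23}\,\phi_{41}}.
\]

We use the following facts from~\cite{FST, FT, FeST}.
\begin{enumerate}[(i)]
\item All triangulations have the same number~$n$ of arcs, and they are connected by flips. A \defn{self-folded} triangle consists of a \defn{loop}~$\ell$ and a \defn{radius}~$r$ leading to its \defn{inner puncture}. We reserve the words loop and radius for this situation. Any arc other than a radius can be flipped.

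\item A \defn{signed triangulation} is a triangulation together with a tag, plain or notched, at each puncture. Each of its arcs stands for a \defn{tagged arc}. An arc inherits the tags of its ends, except that a loop stands for its radius with the opposite tag at the inner puncture. Every tagged triangulation is obtained in this way, uniquely up to the tags of the inner punctures. Changing such a tag swaps the meanings of $r$ and~$\ell$. Hence any flip of tagged triangulations is the flip of a non-radius arc in a signed triangulation, with the tags kept fixed.

\item Given variables~$x_e$ on the arcs of~$U$, put $\lambda_\ell=x_\ell x_r$ for each loop, $\lambda_e=x_e$ for the other arcs, and $\lambda_e=1$ for the boundary segments. The matrix~$B(U)$ is defined by $\prod_e x_e^{b_{ef}}=\cro_f(\lambda)$ if $f$ is not a radius, and a radius has the same column as its loop. They also have the same row.

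\item Flips mutate~$B(U)$, and the cluster variables~$\chi_\gamma$ are indexed by the tagged arcs~$\gamma$ that can be reached by flips.
\end{enumerate}

Changing all tags at a puncture affects neither flips nor matrices. We can thus assume that the initial seed is given by a triangulation~$T$ with plain tags.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Perfect matching enumerators}
\label{sec:matchings}

We first place the coefficients on the edges of~$\tT$. Put $z_r=y_r/y_\ell$ for a radius~$r$ with loop~$\ell$, and $z_e=y_e$ for the other arcs of~$T$. Choose an element~$c_e\in\PP$ for each edge~$e$ of~$\tT$, so that $\cro_e(c)=z_e$ for all internal edges. This is possible since the dual graph is a tree: when the triangles are glued one at a time, each brings one condition and two new edges. The \defn{weight} of an edge~$e$ of~$\tT$ is the monomial
\[
\omega_e=c_e\lambda_e.
\]

Let $p\in V$ be (a lift of) a puncture. Its neighbors in~$\tT$ form a sequence~$(v_j)_{j\in\ZZ}$, in counterclockwise order from~$p$. The stabilizer of~$p$ is generated by an element~$g_p$ with $g_pv_j=v_{j+k}$, where $k$ is the degree of the puncture in~$T$. The \defn{monodromy} at~$p$ is
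\[
Y_p=\prod_{j=1}^k z_{[p,v_j]}\in\PP.
\]

The weighted bipartite graph~$G$ of the seed consists of two parts.
\begin{description}
\item[incidences] There is a black vertex for each point of~$V$ and a white vertex for each triangle of~$\tT$. A triangle~$uvw$ is joined to its vertex~$u$ by an edge of weight~$\omega_{vw}$.
\item[notches] For each puncture~$p\in V$ and each~$j\in\ZZ$, there is a black vertex~$b_{p,j}$ and a white vertex~$w_{p,j}$. The vertex~$w_{p,j}$ is joined to~$b_{p,j}$ with weight~$1$, to~$v_j$ with weight~$Y_p/\omega_{pv_j}$, and to~$v_{j+k}$ with weight~$1/\omega_{pv_{j+k}}$. We call $v_j$ and~$v_{j+k}$ the \defn{legs} of this notch.
\end{description}
All white vertices are trivalent. The group~$\Gamma$ acts on~$G$ with $O(n)$ orbits of vertices and edges, and preserves the weights up to factors in~$\PP$.

The graph~$G$ is usually infinite, so we specify how its matchings are counted. A \defn{patch}~$P$ is a finite triangulated polygon formed by triangles of~$\tT$. Let $G_P$ be the finite subgraph formed by the vertices and triangles of~$P$, and by the notches whose puncture and legs belong to~$P$. For distinct black vertices~$a,a'$ of~$G_P$, define
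\[
m(a,a')=\Big(\prod_{e\text{ diagonal of }P}\omega_e\Big)^{-1}\sum_M\ \prod_{\varepsilon\in M}\operatorname{weight}(\varepsilon),
\]
where $M$ ranges over the perfect matchings of~$G_P-a-a'$. Put also $m(a,a)=0$.

This does not depend on~$P$. Indeed, a vertex~$b_{p,j}$ that is not deleted must be matched to~$w_{p,j}$, so its notch can be ignored. If a triangle is then glued to~$P$ along a side~$e$, its new vertex must be matched to it. The weight~$\omega_e$ of this forced edge cancels with the new diagonal.

It remains to say which vertices to delete. For each end~$p$ of a tagged chord~$[p,q]$, select
\begin{itemize}
\item the vertex~$p$, if this end is plain;
\item any vertex~$b_{p,j}$ such that $q$ lies between $v_j$ and~$v_{j+k}$, in counterclockwise order from~$p$, if this end is notched. When both ends are notched, we require $q$ to lie strictly between them.
\end{itemize}
If $a$ and~$a'$ are the selected vertices, the \defn{enumerator} of the chord is~$m(a,a')$.

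The selection is possible except in one case: both ends are notched, and $[p,q]$ lifts a radius of~$T$, say with inner puncture~$p$ and loop~$\ell$. In this \defn{folded case}, we select $a$ and~$a'$ for the doubly notched chord~$[p,g_qp]$ instead, and the enumerator is~$m(a,a')/x_\ell$. The chord~$[p,g_qp]$ is not an edge of~$\tT$, since no arc of~$T$ joins an inner puncture to itself.

\begin{theorem}
\label{thm:main}
Consider any seed from a marked surface or orbifold, with coefficients in any semifield, and let $G$ be its graph. Let $\chi_\gamma$ be any cluster variable, and let $m_\gamma$ be the enumerator in~$G$ of a lift of the tagged arc~$\gamma$. Then
\[
\chi_\gamma=\frac{m_\gamma}{\pi(m_\gamma)}.
\]
\end{theorem}

Without coefficients, we have $\pi(m_\gamma)=1$. With principal coefficients, $\pi(m_\gamma)$ is the Laurent monomial in which each~$y_e$ has its least exponent among the terms of~$m_\gamma$.

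\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9, font=\footnotesize,
  bl/.style={circle, fill, inner sep=1.8pt},
  wh/.style={circle, draw, fill=white, inner sep=1.8pt},
  wt/.style={fill=white, inner sep=1pt}]
\begin{scope}
\node[bl, label=above:$p$] (p) at (3,3) {};
\node[bl, label=left:$0$] (a0) at (0,1.5) {};
\node[bl, label=below:$1$] (a1) at (1.6,0) {};
\node[bl, label=below:$2$] (a2) at (4.8,-.6) {};
\node[bl, label=right:$3$] (a3) at (6,1.5) {};
\draw (p) -- node[wt] {$x_0$} (a0) -- node[wt] {$1/y_1$} (a1) -- node[wt] {$y_2$} (a2) -- node[wt] {$1$} (a3) -- node[wt] {$x_0$} (p);
\draw (p) -- node[wt] {$x_1$} (a1) -- node[wt] {$x_2$} (a3);
\end{scope}
\begin{scope}[xshift=8cm]
\node[bl, label=above:$p$] (p) at (3,3) {};
\node[bl, label=left:$0$] (a0) at (0,1.5) {};
\node[bl, label=below:$1$] (a1) at (1.6,0) {};
\node[bl, label=below:$2$] (a2) at (4.8,-.6) {};
\node[bl, label=right:$3$] (a3) at (6,1.5) {};
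\node[wh] (t1) at (1.5,1.5) {};
\node[wh] (t2) at (3.5,1.5) {};
\node[wh] (t3) at (4.2,.4) {};
\node[wh] (w) at (3,4) {};
\node[bl, label=right:$b$] (b) at (3,4.6) {};
\draw (t1) -- node[wt] {$1/y_1$} (p) (t1) -- node[wt] {$x_1$} (a0) (t1) -- node[wt] {$x_0$} (a1);
\draw (t2) -- node[wt] {$x_2$} (p) (t2) -- node[wt] {$x_0$} (a1) (t2) -- node[wt] {$x_1$} (a3);
\draw (t3) -- (a1) (t3) -- node[wt] {$x_2$} (a2) (t3) -- node[wt] {$y_2$} (a3);
\draw (w) -- (b);
\draw (w) to[bend right=20] node[wt] {$y_0y_1/x_0$} (a0);
\draw (w) to[bend left=20] node[wt] {$1/x_0$} (a3);
\end{scope}
\end{tikzpicture}
\caption{A weighted patch~$P$ in type~$D_3$ (left) and the graph~$G_P$ (right).}
\label{fig:example}
\end{figure}

\begin{example}
For the once-punctured triangle, $V=\ZZ\cup\{p\}$ and $g_p(i)=i+3$. Let $x_0,x_1,x_2$ be the variables of the arcs lifting to $[p,0]$, $[p,1]$, $[1,3]$, with principal coefficients. Then $Y_p=y_0y_1$, and Figure~\ref{fig:example} shows a choice of weights. For the chord~$[p,2]$ notched at~$p$, we delete $b$ and~$2$. There remain four perfect matchings, which give the cluster variable
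\[
m(b,2)=\frac{x_1x_2+y_0x_1+y_0y_2x_0+y_0y_1y_2x_0x_2}{x_0x_1x_2}.
\]
For $y_0=y_1=y_2=1$, this is $(x_0+x_1)(1+x_2)/(x_0x_1x_2)$. The graph of~\cite[Section~3]{CeballosPilaud} only yields the product of this variable with~$(x_0+x_1)/x_2$.
\end{example}

\begin{remark}
\label{rem:weight2}
Orbifold points of weight~$2$ are covered by a specialization. Following~\cite{FeST}, replace each of them by the inner puncture of a self-folded triangle, and set $x_r=x_\ell$ and $y_r=y_\ell$. The indices $r$ and~$\ell$ have equal rows and columns in~$B$. By~\eqref{eq:mutation}, all these equalities persist when we mutate at an index outside these pairs, or at both indices of a pair. These operations specialize to the mutations for the matrix in which the two columns are merged and the two rows are added, which is the matrix of the orbifold. So each cluster variable is a specialization of one given by Theorem~\ref{thm:main}, and we only have to specialize the weights of~$G$.
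\end{remark}

\begin{remark}
The closest earlier result for surfaces is due to T.~Yurikusa~\cite{Yurikusa}. For each tagged arc whose underlying arc is not in~$T$, he counts the perfect matchings of the incidence graph of a polygon with up to two punctures, which depends on the arc. Vertex-triangle matchings in punctured disks appear earlier in the work of K.~Baur and B.~Marsh~\cite{BaurMarsh}. Lifting an arc to a polygon or a cover is standard~\cite{MSW, PRS}, and the division by~$\pi(m_\gamma)$ is modeled on the separation formula of~\cite{FZ4}. Our notches implement the skein relation between two arcs with opposite tags at a puncture~\cite{FT, BKK}. What is new is that they can all be attached to one graph: they are invisible unless selected, and any two selected notches combine without signs.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Exchange relations}
\label{sec:exchange}

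In this section we prove Theorem~\ref{thm:main}. We write the enumerators as $2\times2$ determinants, and check that they satisfy~\eqref{eq:mutation}. Vectors and cross-ratios are used as in the work of V.~Fock and A.~Goncharov~\cite{FG}, and a notched end corresponds to the second eigenline at the puncture, as in~\cite[Section~9]{AB}.

\para{Vectors}
We start from the argument of~\cite[Sections~2 and~3]{Propp}. A patch reduced to one triangle shows that $m(u,v)=\omega_{uv}$ for each edge~$[u,v]$ of~$\tT$. Without its notches, $G_P$ is planar and has two more black than white vertices, with all black vertices on the outer face. E.~Kuo's condensation lemma~\cite[Theorem~2.5]{Kuo} states that for such a graph, any four black vertices~$1,2,3,4$ in cyclic order on this face satisfy the \defn{Ptolemy relation}
\[
m(1,3)\,m(2,4)=m(1,2)\,m(3,4)+m(2,3)\,m(4,1).
\]
Performing flips in a patch, we see in particular that $m(u,v)$ is positive for all $u\ne v$ in~$V$.

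Choose a \defn{first point} in~$V$, which turns the counterclockwise order into a linear order~$<$. The Ptolemy relations are the Pl\"ucker relations. Hence there are vectors~$\xi_u\in\cF^2$ whose determinants are
\[
\dt{\xi_u}{\xi_v}=m(u,v)\qquad\text{for all }u<v.
\]
A change of first point moves an initial segment of~$V$ to the end, and we then negate the vectors of this segment.

The \defn{tagged points} are the points of~$V$, together with a copy~$\nt p$ of each puncture~$p\in V$. They are ordered as their underlying points. For a puncture~$p$, let $E_p$ be the affine line of all~$\zeta\in\cF^2$ with $\dt{\xi_p}{\zeta}=1$. Observe that
\begin{equation}
\label{eq:line}
\zeta-\zeta'=\dt{\zeta}{\zeta'}\,\xi_p\qquad\text{for }\zeta,\zeta'\in E_p.
\end{equation}
When $p$ is understood and $\dt{\xi_p}{\xi_s}\ne0$, we write $\eta_s=\xi_s/\dt{\xi_p}{\xi_s}\in E_p$.

\begin{lemma}
\label{lem:vectors}
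There are vectors~$\xi_{\nt p}$, one for each puncture~$p\in V$, with the following properties.
\begin{enumerate}[(i)]
\item For each $g\in\Gamma$, there is a linear map~$A_g$ with $\det A_g\in\pm\PP$ and $A_g\xi_s\in\pm\PP\,\xi_{gs}$ for all tagged points~$s$.
\item We have $\xi_{\nt p}=Y_p\,\eta_s-\eta_{g_ps}$ for all tagged points~$s$ with $\dt{\xi_p}{\xi_s}\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an invertible map~$A_g$ that sends the line of~$\xi_u$ to the line of~$\xi_{gu}$, for the three vertices~$u$ of one triangle. The four lines around an internal edge~$e$ are determined up to a linear map by $\cro_e(\omega)=z_e\cro_e(\lambda)$, which is $\Gamma$-invariant. Moving through the dual tree, we get $A_g\xi_u=\kappa_u\xi_{gu}$ for all $u\in V$, with scalars $\kappa_u\ne0$. For each edge~$[u,v]$ we have $\omega_{[gu,gv]}\doteq\omega_{[u,v]}$, and thus $\kappa_u\kappa_v/\det A_g\in\pm\PP$. Comparing the sides of each triangle, all ratios~$\kappa_u/\kappa_v$ lie in~$\pm\PP$. Rescaling~$A_g$ so that one~$\kappa_u$ equals~$1$, we obtain~(i) for the points of~$V$.

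For a puncture~$p$, put $\rho=\det A_g/\kappa_p\in\pm\PP$. The map~$\rho^{-1}A_g$ sends $E_p$ to~$E_{gp}$, and therefore sends $\eta_v\in E_p$ to~$\eta_{gv}\in E_{gp}$ for $v\in V\smallsetminus\{p\}$. Let $A$ denote this map for~$g=g_p$. Set
\[
\theta_j=\dt{\eta_{v_j}}{\eta_{v_{j+1}}}=\frac{\omega_{v_jv_{j+1}}}{\omega_{pv_j}\,\omega_{pv_{j+1}}}.
\]
Then $\theta_j/\theta_{j-1}=\cro_{[p,v_j]}(\omega)$. Multiplying over a period, the factors~$\lambda_e$ cancel and we find $\theta_k=Y_p\theta_0$. By~\eqref{eq:line}, $A$ sends $\theta_0\xi_p$ to~$\theta_k\xi_p$. Hence $Y_p\,\mathrm{Id}-A$ vanishes on~$\xi_p$, so it is constant on~$E_p$. We define $\xi_{\nt p}$ to be this constant. This gives~(ii) for $s\in V$.

Since $Y_{gp}=Y_p$ and $g_{gp}=gg_pg^{-1}$, it follows that $\rho^{-1}A_g\xi_{\nt p}=\xi_{\nt{(gp)}}$ for any~$g$. This completes~(i). Finally, (i) shows that $A\eta_s=\eta_{g_ps}$ also for notched~$s$, which completes~(ii).
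\end{proof}

For tagged points $s<s'$ with distinct underlying points, define
\[
\Lambda(s,s')=\Lambda(s',s)=\dt{\xi_s}{\xi_{s'}}.
\]
Negating~$\xi_p$ negates~$\xi_{\nt p}$, so $\Lambda$ does not depend on the first point. Being given by determinants, it satisfies the Ptolemy relation for all choices of tags. Take $p$ as first point and pair Lemma~\ref{lem:vectors}\,(ii) with~$\xi_s$. Whenever $\Lambda(p,s)\ne0$, this gives
\begin{equation}
\label{eq:loop}
\Lambda(\nt p,s)\,\Lambda(p,g_ps)=\Lambda(s,g_ps).
\end{equation}

\begin{lemma}
\label{lem:enumerator}
The enumerator of any tagged chord~$[s,s']$ equals~$\Lambda(s,s')$, up to a factor in~$\PP$ in the folded case. In particular, $\Lambda(s,s')$ is a non-empty sum of monomials.
\end{lemma}

\begin{proof}
There is nothing to prove for a plain chord. Suppose that $s=\nt p$, and take $p$ as first point. Let $q$ be the point underlying~$s'$, and let $v<v'$ be the legs of the selected notch, so that $v\le q\le v'$. By Lemma~\ref{lem:vectors}\,(ii),
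\[
\xi_{\nt p}=\frac{Y_p}{\omega_{pv}}\,\xi_v-\frac1{\omega_{pv'}}\,\xi_{v'}.
\]
If $s'=q$, we obtain $\Lambda(\nt p,q)=Y_p\,m(v,q)/\omega_{pv}+m(v',q)/\omega_{pv'}$. This is the enumerator, sorted according to the leg matched to the white vertex of the notch.

If $s'=\nt q$, let $u$ and~$u'=g_qu$ be the legs of the second notch. The strict condition at both ends gives $v<q<v'$ and $u'<q<u$. The edges $[p,v]$ and~$[q,u']$ of~$\tT$ do not cross, and neither do $[p,v']$ and~$[q,u]$. Therefore
\[
p<v\le u'<q<u\le v'
\qquad\text{and}\qquad
\xi_{\nt q}=\frac{Y_q}{\omega_{qu}}\,\xi_u+\frac1{\omega_{qu'}}\,\xi_{u'}.
\]
Expanding the determinant, we get
\[
\Lambda(\nt p,\nt q)=\frac{Y_pY_q\,m(v,u)}{\omega_{pv}\omega_{qu}}+\frac{Y_p\,m(v,u')}{\omega_{pv}\omega_{qu'}}+\frac{Y_q\,m(v',u)}{\omega_{pv'}\omega_{qu}}+\frac{m(v',u')}{\omega_{pv'}\omega_{qu'}}.
\]
This is again the enumerator, sorted according to the legs matched to the two white vertices. Its first term is non-zero.

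In the folded case, put $p'=g_qp$. Applying~\eqref{eq:loop} at~$q$ gives $\Lambda(\nt q,\nt p)\,\Lambda(q,\nt{p'})=\Lambda(\nt p,\nt{p'})$. Applying it at~$p'$ gives $\Lambda(\nt{p'},q)\doteq\lambda_\ell/\lambda_r=x_\ell$. We conclude by the previous case.
\end{proof}

We record one more consequence of Lemma~\ref{lem:vectors}\,(ii) and~\eqref{eq:line}. Let $(s_j)_{j\in\ZZ}$ be the tagged neighbors of a puncture~$p$ in the lift of any signed triangulation, with $g_ps_j=s_{j+k}$. The \defn{angles} $\theta_j=\dt{\eta_{s_j}}{\eta_{s_{j+1}}}$ satisfy, for $i<j$,
\begin{equation}
\label{eq:angles}
\theta_{j+k}=Y_p\theta_j,
\qquad
\frac{\Lambda(s_i,s_j)}{\Lambda(p,s_i)\,\Lambda(p,s_j)}=\theta_i+\dots+\theta_{j-1},
\qquad
\frac{\Lambda(\nt p,s_j)}{\Lambda(p,s_j)}=\theta_j+\dots+\theta_{j+k-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=\Lambda/\pi(\Lambda)$. By Lemma~\ref{lem:vectors}\,(i) and positivity, $\Lambda(gs,gs')\doteq\Lambda(s,s')$ for all $g\in\Gamma$. So $X$ is $\Gamma$-invariant, and defines a value~$X_\gamma$ for each tagged arc~$\gamma$. By Lemma~\ref{lem:enumerator}, we have to show that $X_\gamma=\chi_\gamma$.

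Let $U$ be a signed triangulation, and give each vertex of~$\tU$ its tag. For an arc~$e$ of~$U$, let $X_e$ be the value of the tagged arc for which $e$ stands. Let $L_e$ be the value of~$X$ on the lifts of~$e$ itself. By~\eqref{eq:loop}, $L_\ell=X_\ell X_r$ for a loop, while $L_e=X_e$ for the other arcs and $L_e=1$ on the boundary. Hence $\cro_f(L)=\prod_eX_e^{b_{ef}}$ when $f$ is not a radius.

Let $Z_e=\cro_e(\Lambda)$. It depends only on the four lines around~$e$, up to a linear map, so it is independent of the lift of~$e$. Put $\hat y_r=Z_rZ_\ell$ for a radius and $\hat y_e=Z_e$ otherwise. We attach to~$U$ the triple
\[
\Sigma(U)=\big((X_e),\ (\pi(\hat y_e)),\ B(U)\big).
\]
By facts~(ii) and~(iv) of Section~\ref{sec:model}, the theorem follows from three claims.

\medskip
(1) \emph{$\Sigma(T)$ is the initial seed.} On the edges of~$\tT$ we have $\Lambda=c\lambda$. Thus $L_e=\lambda_e$ and $\pi(Z_e)=z_e$, which give $X_e=x_e$ and $\pi(\hat y_e)=y_e$.

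\medskip
(2) \emph{Changing the tag of an inner puncture~$p$ only swaps the indices $r$ and~$\ell$ in~$\Sigma(U)$.} This is clear for the~$X_e$ and for~$B(U)$. Only the quadrilaterals of $r$ and~$\ell$ involve this puncture. With the notation of~\eqref{eq:angles}, where $k=1$, they are $(p,s_{-1},s_0,s_1)$ and $(s_1,p,s_0,s)$ for some~$s$ over another marked point. When $p$ is plain, $Z_r=\theta_0/\theta_{-1}=Y_p$. Notching~$p$ multiplies $\Lambda(p,s_j)$ by~$\theta_j=Y_p^j\theta_0$. So it divides $Z_r$ by~$Y_p^2$ and multiplies $Z_\ell$ by~$Y_p$. This swaps $\hat y_\ell=Z_\ell$ and $\hat y_r=Y_pZ_\ell$.

\medskip
(3) \emph{If $U'$ is obtained from~$U$ by flipping a non-radius arc~$e$ to~$e'$, then $\Sigma(U')$ is the mutation of~$\Sigma(U)$ at~$e$.} No triangle of~$\tU$ contains two lifts of~$e$, so we can flip all these lifts simultaneously. Let $1234$ be the quadrilateral of one of them. Call an arc \defn{doubled} if it occupies two adjacent sides of this quadrilateral. The doubled arcs are precisely the radius enclosed by~$e$ in~$U$ and the radius enclosed by~$e'$ in~$U'$, when they exist. All other self-folded triangles are common to $U$ and~$U'$, and their radii are not sides of the quadrilateral.

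Dividing the Ptolemy relation for~$\Lambda$ by its image under~$\pi$, we get
\[
L_eL_{e'}=\frac{\pi(\hat y_e)\,L_{12}L_{34}+L_{23}L_{41}}{\pi(\hat y_e)\oplus1}.
\]
View $L_{12}L_{34}$ and~$L_{23}L_{41}$ as formal monomials in the~$X_f$. Their ratio is $\prod_fX_f^{b_{fe}}$. Each side in the first is adjacent to each side in the second, so their greatest common divisor is the product~$D$ of the~$X_f$ over the doubled arcs~$f$. We also have $L_eL_{e'}=D\,X_eX_{e'}$. Canceling~$D$ gives the exchange relation in~\eqref{eq:mutation}.

For the coefficients, note first that $\hat y'_{e'}=Z'_{e'}=Z_e^{-1}=\hat y_e^{-1}$. Now let $f\ne e$, with quadrilateral~$1234$. Suppose that a side of the triangle~$123$ lifts~$e$, and let $0$ be the vertex beyond this side. The flip replaces the factor $\Lambda_{12}/\Lambda_{23}$ of~$Z_f$ by~$\Lambda_{10}/\Lambda_{03}$. By the Ptolemy relation, this multiplies~$Z_f$ by~$Z_e/(1+Z_e)$ if the side is~$12$, and by~$1+Z_e$ if it is~$23$. The same holds for the triangle~$341$. Therefore
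\[
Z_f'=Z_f\,Z_e^{\,i}\,(1+Z_e)^{j-i},
\]
where $i$ and~$j$ count the lifts of~$e$ in the numerator and in the denominator of~$\cro_f$. We have $i+j\le2$. Moreover, $ij\ne0$ if and only if $f$ precedes~$e$ in some triangle and follows it in another, that is, if and only if $f$ is doubled. There are three cases.
\begin{itemize}
\item If $f$ is doubled, then $Z'_f=Z_fZ_e$ and $b_{ef}=0$. If $f$ is a radius of~$U$, then $\hat y'_f=Z'_f=\hat y_f$. If it is a radius of~$U'$, then $\hat y'_f=Z'_fZ'_{e'}=Z_f=\hat y_f$.
\item If $f$ is neither doubled nor a radius, then $b_{ef}=i-j$ and $i=[b_{ef}]_+$.
\item If $f$ is a radius which is not doubled, then $Z_f'=Z_f$. So $\hat y_f$ changes by the same factor as~$\hat y_\ell$, where $\ell$ is its loop. This loop falls under the previous case, and $b_{ef}=b_{e\ell}$.
\end{itemize}
In all cases $\hat y'_f=\hat y_f\,\hat y_e^{[b_{ef}]_+}(1+\hat y_e)^{-b_{ef}}$. Applying~$\pi$ gives the rule for the coefficients in~\eqref{eq:mutation}.
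\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Finite types and planarity}
\label{sec:planar}

Type~$D_n$ corresponds to the once-punctured $n$-gon. Here $V=\ZZ\cup\{p\}$ and $g_p(i)=i+n$. We number the vertices so that $[p,0]$ is an edge of~$\tT$. Let $G_D$ be the incidence graph of the patch with vertices $p,0,1,\dots,2n$, together with the single notch with legs $0$ and~$n$. Let $b$ be the black vertex of this notch.

\begin{corollary}
\label{cor:typeD}
For any seed of type~$D_n$ and any coefficients, $G_D$ is a planar bipartite graph with $4n+4$ vertices and $6n+3$ edges. The $n^2$ cluster variables are the quotients $m(a,a')/\pi(m(a,a'))$, where $\{a,a'\}$ ranges over the pairs
\[
\{i,j\},\qquad\{p,i\},\qquad\{b,i\}\qquad\text{with }0\le i<n\text{ and }i+2\le j\le i+n-1.
\]
\end{corollary}

\begin{proof}
The patch has $2n+2$ vertices and $2n$ triangles. Both legs lie on the outer face, so the notch can be drawn outside. Every tagged arc lifts to one of the listed chords $[i,j]$, $[p,i]$ or~$[\nt p,i]$, and $b$ can be selected for all the notched ones. The omitted notches play no role, so Theorem~\ref{thm:main} applies.
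\end{proof}

\begin{remark}
In the model of~\cite{CeballosPilaud}, the pairs $\{p,i\}$ and~$\{b,i\}$ give the two types of central chords. Type~$B_n$ follows from~$D_{n+1}$ by Remark~\ref{rem:weight2}. Type~$C_n$ is a disk with one cone point, where $G$ is already finite and planar. The linear size is optimal up to a constant factor, since a graph with at most $\sqrt2\,n$ vertices has fewer than~$n^2$ pairs of vertices. We do not know the best constant.
\end{remark}

When two punctures are adjacent in~$T$, their notches may cross. This can be avoided with a larger fundamental domain. From now on, an edge weighted by a sum of monomials stands for parallel edges, one for each term.

\begin{proposition}
\label{prop:planar}
For any seed as in Theorem~\ref{thm:main}, there is a planar bipartite graph, with finitely many $\Gamma$-orbits of edges, in which every~$\Lambda(s,s')$ is obtained by deleting two black vertices.
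\end{proposition}

\begin{proof}
Let $\theta_j$ be the angles of~$\tT$ at a puncture~$p$, which are monomials. Put $h_j=\theta_j+\dots+\theta_{j+k-1}$. By~\eqref{eq:angles},
\[
\theta_j\,\xi_{\nt p}=h_{j+1}\,\eta_{v_j}-h_j\,\eta_{v_{j+1}},
\]
as one checks by pairing both sides with $\eta_{v_j}$ and with~$\eta_{v_{j+1}}$. Modify~$G$ by giving~$w_{p,j}$ the legs $v_j$ and~$v_{j+1}$, with weights $h_{j+1}/(\theta_j\omega_{pv_j})$ and~$h_j/(\theta_j\omega_{pv_{j+1}})$. Each notch can now be drawn along the edge~$[v_j,v_{j+1}]$ of~$\tT$, so the graph is planar.

Select notches as before, using the new legs. The first two computations in the proof of Lemma~\ref{lem:enumerator} apply unchanged. They cover all tagged chords except the doubly notched edges of~$\tT$. For each such edge~$[p,q]$ and each of its ends~$p$, attach to~$p$ a pendant path $p,w,b$. Give $wb$ the weight~$1$ and $pw$ the weight $\Lambda(\nt p,\nt q)/\omega_{pq}$, which is a sum of monomials by Lemma~\ref{lem:enumerator}. Include this path in the patches containing~$[p,q]$. Deleting $b$ and~$q$ then yields~$\Lambda(\nt p,\nt q)$, and the path is invisible when $b$ is not deleted.
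\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Deleting the endpoints}
\label{sec:endpoints}

In type~$A$, the deleted vertices are just the endpoints of the arc. The exact analogue would have a single vertex for each tagged point. An \defn{endpoint graph} for the seed is a graph~$H$ with monomial weights, whose vertices include the tagged points, and such that
\begin{equation}
\label{eq:endpoint}
m_H(s,s')\doteq\Lambda(s,s')
\end{equation}
whenever $[s,s']$ lifts a tagged arc, an arc, or a boundary segment. If $H$ is finite, $m_H(s,s')$ is the weighted sum of the perfect matchings of~$H-s-s'$, divided by a fixed monomial. As for~$G$, we also allow increasing unions of such finite graphs, and require~\eqref{eq:endpoint} in each of them that contains $s$ and~$s'$.

\begin{theorem}
\label{thm:endpoints}
Consider any seed from a marked surface~$S$, possibly with cone points.
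\begin{enumerate}[(i)]
\item There is an endpoint graph with finitely many $\Gamma$-orbits of edges.
\item If $Y_p=1$ for all punctures~$p$, it can be chosen planar and bipartite.
\item Suppose that $S$ has at least two marked points and is not a once-punctured digon. If $Y_p\ne1$ for some puncture~$p$, there is no bipartite endpoint graph.
\item In type~$D_n$ with $n\ge3$ and $Y_p\ne1$, no finite bipartite graph with distinguished vertices $p,\nt p,0,1,\dots,n+1$ satisfies~\eqref{eq:endpoint} for all lifts of tagged arcs and boundary segments joining these points.
\end{enumerate}
\end{theorem}

The condition $Y_p=1$ holds without coefficients, and with the boundary coefficients of~\cite{CeballosPilaud}. It fails for principal coefficients. Part~(iv) is sharp, since $G_D$ with $\nt p=b$ has the required property for the points $p,\nt p,0,\dots,n$.

We need the following form of Kuo's superposition argument~\cite{Kuo}, in which planarity is dropped.

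\begin{lemma}
\label{lem:superposition}
Let $a,b,c,d$ be distinct black vertices of a finite bipartite graph~$H$ with monomial weights. There are sums of monomials $Q_1,Q_2,Q_3$, possibly empty, such that
\begin{align*}
m_H(a,b)\,m_H(c,d)&=Q_2+Q_3,\\
m_H(a,c)\,m_H(b,d)&=Q_1+Q_3,\\
m_H(a,d)\,m_H(b,c)&=Q_1+Q_2.
\end{align*}
\end{lemma}

\begin{proof}
Superposing perfect matchings of $H-a-b$ and $H-c-d$ gives double edges, cycles, and two paths with ends $a,b,c,d$. The paths have even length, so each joins $\{a,b\}$ to~$\{c,d\}$. Conversely, any such spanning configuration with $\nu$~cycles arises in exactly $2^\nu$ ways. Let $Q_1$, $Q_2$, $Q_3$ be the normalized weighted sums, with multiplicity~$2^\nu$, of the configurations in which $a$ is joined to $b$, $c$, $d$ respectively. This gives the first identity, and the other two follow by symmetry.
\end{proof}

For a positive element~$F$, let $|F|$ be the number obtained by setting all monomials equal to~$1$. By Lemma~\ref{lem:superposition}, $|m_H|$ satisfies \defn{Ptolemy's inequality}: each of the three products is at most the sum of the other two. The next proof uses a discrete version of the convexity of distances in Ptolemy spaces~\cite{FLS}.

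\begin{lemma}
\label{lem:obstruction}
Let $(v_j)$ be the neighbors of a puncture~$p$ in the lift of any triangulation. Assume that its degree is $k\ge2$, and that the angles $\theta_0,\dots,\theta_{k-1}$ are linearly independent over~$\QQ\PP$. Let $H$ be a finite bipartite graph with distinct vertices $p,\nt p,v_0,\dots,v_J$, which satisfies~\eqref{eq:endpoint} for the pairs $\{p,v_j\}$, $\{\nt p,v_j\}$, and $\{v_i,v_j\}$ with $1\le j-i\le2$. If $J>2k$, or if $J>k$ and $[v_0,v_1]$ lifts a boundary segment, then $Y_p=1$.
\end{lemma}

\begin{proof}
Two of the vertices $p,v_0,v_1$ have the same color, say black. Deleting them leaves a perfect matching, so $H$ has two more black than white vertices. It follows that all the listed vertices are black.

The numbers $\alpha_j=|\theta_j|$ are positive and $k$-periodic. Put $h=\alpha_0+\dots+\alpha_{k-1}$ and
\[
d(i,j)=\frac{|m_H(v_i,v_j)|}{|\Lambda(p,v_i)|\,|\Lambda(p,v_j)|}.
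\]
By~\eqref{eq:angles}, we have $d(j,j+1)=\alpha_j$, $d(j-1,j+1)=\alpha_{j-1}+\alpha_j$ and $|\Lambda(\nt p,v_j)|=h\,|\Lambda(p,v_j)|$. For $2\le j<J$, Ptolemy's inequality for $v_0,v_{j-1},v_j,v_{j+1}$ gives
\[
\frac{d(0,j+1)-d(0,j)}{\alpha_j}\ \ge\ \frac{d(0,j)-d(0,j-1)}{\alpha_{j-1}}.
\]
The right-hand side equals~$1$ for $j=2$. Hence $d(0,J)\ge\alpha_0+\dots+\alpha_{J-1}$.

Let $N=|m_H(p,\nt p)|$ be the number of perfect matchings of~$H-p-\nt p$. Ptolemy's inequality for $p,\nt p,v_0,v_J$ gives $N\,d(0,J)\le2h$. So $N=0$ if $J>2k$, and $N\le1$ if $J>k$.

Now apply Lemma~\ref{lem:superposition} to $(a,b,c,d)=(p,\nt p,v_0,v_1)$. Its last two products take the same value under~$|\cdot|$, so $|Q_2|=|Q_3|$ and $N\,|\Lambda(v_0,v_1)|$ is even. For a boundary segment, $|\Lambda(v_0,v_1)|=1$. Thus $N=0$ under either hypothesis.

It follows that $Q_2=Q_3=0$, so that $\Lambda(p,v_0)\,\Lambda(\nt p,v_1)\doteq\Lambda(p,v_1)\,\Lambda(\nt p,v_0)$. By~\eqref{eq:angles}, this means that
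\[
Y_p\theta_0+\theta_1+\dots+\theta_{k-1}=\kappa\,(\theta_0+\theta_1+\dots+\theta_{k-1})
\]
for some~$\kappa\in\PP$. Linear independence yields $\kappa=1$ and~$Y_p=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoints}]
(i) We encode the $T$-paths of R.~Schiffler~\cite{Schiffler} as alternating paths. Given a patch~$P$, take two vertices $s,s^*$ for each tagged point~$s$ over a vertex of~$P$. Take also a vertex~$(t,e,u)$ for each triangle~$t$ of~$P$, each side~$e$ of~$t$ that is a diagonal of~$P$, and each end~$u$ of~$e$. The \defn{base matching} consists of
\begin{itemize}
\item the edges~$ss^*$, of weight~$1$, and
\item the edges $(t,e,u)(t',e,u')$, of weight~$\omega_e$, where $e=[u,u']$ separates $t$ from~$t'$.
\end{itemize}
The other edges are
\begin{itemize}
\item $(t,e,u)(t,f,v)$, of weight~$\omega_{uv}$, for $e\ne f$ and $u\ne v$,
\item $s^*(t,e,u)$, of weight~$\Lambda(s,u)$, when $s$ lies over the vertex of~$t$ opposite to~$e$, and
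\item $s^*s'^*$, of weight~$\Lambda(s,s')$, when $[s,s']$ lies over an edge of~$P$.
\end{itemize}
These weights involve only edges of~$\tT$, and they are sums of monomials by Lemma~\ref{lem:enumerator}. We normalize by the weight of the base matching. The union~$H$ of these graphs has finitely many $\Gamma$-orbits of edges.

Delete $s$ and~$s'$. All other pendant edges~$oo^*$ are forced. An alternating path leaves each triangle through a side different from the one by which it entered, so it never backtracks in the dual tree. Hence there are no alternating cycles, and the perfect matchings correspond to the alternating paths from $s^*$ to~$s'^*$. If $[s,s']$ lies over an edge of~$P$, such a path is a single edge and we are done. Otherwise, it crosses exactly the diagonals $e_1,\dots,e_d$ crossed by~$[s,s']$, in this order. With the convention $\Lambda(u,u)=0$, we get
\[
m_H(s,s')=\sum\frac{\Lambda(s,u_1)\,\Lambda(u_1',u_2)\cdots\Lambda(u_{d-1}',u_d)\,\Lambda(u_d',s')}{\omega_{e_1}\cdots\,\omega_{e_d}},
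\]
summed over the two ways of writing each $e_i=[u_i,u_i']$. On the other hand, the Ptolemy relation gives
\[
\omega_e\,\Lambda(o,s')=\Lambda(o,u)\,\Lambda(u',s')+\Lambda(o,u')\,\Lambda(u,s')
\]
when $e=[u,u']$ separates $o$ from~$s'$, and this is trivially true when $o$ is an end of~$e$. Applying it successively to $e_1,\dots,e_d$ shows that $m_H(s,s')=\Lambda(s,s')$.

\medskip
(ii) If $Y_p=1$, then $\xi_{\nt p}=(\theta_0+\dots+\theta_{k-1})\,\xi_p$ by Lemma~\ref{lem:vectors}\,(ii) and~\eqref{eq:line}, where the~$\theta_j$ are the angles of~$\tT$. (This is the conjugate horocycle of~\cite{FT}.) Take the incidence graph of~$\tT$, and attach to each puncture a pendant path $p,w,\nt p$. Give $pw$ the weight $\theta_0+\dots+\theta_{k-1}$ and $w\nt p$ the weight~$1$. Deleting~$\nt p$ forces $w$ to be matched to~$p$, which gives the required factor.

\medskip
(iii) Take an arc from the puncture to another marked point. Complete it and the loop around it to a triangulation, and flip this loop. In the resulting triangulation~$U$, the puncture has degree~$2$ and lies in a digon whose corners are other marked points. The chords $[\nt p,v_j]$ lift tagged arcs, and the chords~$[v_j,v_{j+2}]$ lift the loops around the two arcs at the puncture.

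By Theorem~\ref{thm:main}, $\theta_0$ and~$\theta_1$ are Laurent monomials in the cluster of~$U$, up to factors in~$\PP$. Moreover $\theta_1/\theta_0\doteq L_\beta/L_\alpha$, where $\alpha$ and~$\beta$ are the sides of the digon. These sides are distinct, as $S$ is not a thrice-punctured sphere. They are not both boundary segments, as $S$ is not a once-punctured digon. So $L_\beta/L_\alpha$ is a non-constant monomial in this cluster, and $\theta_0,\theta_1$ are linearly independent. Lemma~\ref{lem:obstruction} with $J=5$ now excludes a bipartite endpoint graph.

\medskip
(iv) Take the triangulation by the $n$ arcs $r_0,\dots,r_{n-1}$ at the puncture, so that $v_j=j$ and $k=n$. We have $\theta_j\doteq1/(\chi_{r_j}\chi_{r_{j+1}})$, with indices modulo~$n$. For $n\ge3$, these are $n$ distinct monomials in one cluster, and the chords~$[j,j+2]$ lift tagged arcs. We conclude by Lemma~\ref{lem:obstruction} with $J=n+1$.
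\end{proof}

\begin{thebibliography}{BKK+26}

\bibitem[AB20]{AB}
D.~Allegretti and T.~Bridgeland.
The monodromy of meromorphic projective structures.
\emph{Trans. Amer. Math. Soc.}, 373, 2020.

\bibitem[BKK24]{BKK}
E.~Banaian, W.~Kang, and E.~Kelley.
Skein relations for punctured surfaces.
arXiv:2409.04957.

\bibitem[BKK+26]{BKKOY}
E.~Banaian, W.~Kang, E.~Kelley, E.~Kantarc{\i} O\u{g}uz, and E.~Y{\i}ld{\i}r{\i}m.
Cluster expansions from punctured orbifolds.
arXiv:2605.04982.

\bibitem[BM09]{BaurMarsh}
K.~Baur and B.~Marsh.
Frieze patterns for punctured discs.
\emph{J. Algebraic Combin.}, 30, 2009.

\bibitem[CP03]{CarrollPrice}
G.~Carroll and G.~Price.
Two new combinatorial models for the Ptolemy recurrence.
Unpublished memo, 2003.

\bibitem[CP15]{CeballosPilaud}
C.~Ceballos and V.~Pilaud.
Cluster algebras of type~$D$: pseudotriangulations approach.
arXiv:1504.06377.

\bibitem[FeST12a]{FeST}
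A.~Felikson, M.~Shapiro, and P.~Tumarkin.
Cluster algebras and triangulated orbifolds.
\emph{Adv. Math.}, 231, 2012.

\bibitem[FeST12b]{FeSTunfoldings}
A.~Felikson, M.~Shapiro, and P.~Tumarkin.
Cluster algebras of finite mutation type via unfoldings.
\emph{Int. Math. Res. Not.}, 2012.

\bibitem[FG06]{FG}
V.~Fock and A.~Goncharov.
Moduli spaces of local systems and higher Teichm\"uller theory.
\emph{Publ. Math. IH\'ES}, 103, 2006.

\bibitem[FLS07]{FLS}
T.~Foertsch, A.~Lytchak, and V.~Schroeder.
Nonpositive curvature and the Ptolemy inequality.
\emph{Int. Math. Res. Not.}, 2007.

\bibitem[FST08]{FST}
S.~Fomin, M.~Shapiro, and D.~Thurston.
Cluster algebras and triangulated surfaces. Part~I: Cluster complexes.
\emph{Acta Math.}, 201, 2008.

\bibitem[FT18]{FT}
S.~Fomin and D.~Thurston.
Cluster algebras and triangulated surfaces. Part~II: Lambda lengths.
\emph{Mem. Amer. Math. Soc.}, 255, 2018.

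\bibitem[FZ02]{FZ1}
S.~Fomin and A.~Zelevinsky.
Cluster algebras~I: Foundations.
\emph{J. Amer. Math. Soc.}, 15, 2002.

\bibitem[FZ07]{FZ4}
S.~Fomin and A.~Zelevinsky.
Cluster algebras~IV: Coefficients.
\emph{Compos. Math.}, 143, 2007.

\bibitem[KY23]{OY}
E.~Kantarc{\i} O\u{g}uz and E.~Y{\i}ld{\i}r{\i}m.
Cluster expansions: $T$-walks, labeled posets and matrix calculations.
Preprint, 2023.

\bibitem[Kuo04]{Kuo}
E.~Kuo.
Applications of graphical condensation for enumerating matchings and tilings.
\emph{Theoret. Comput. Sci.}, 319, 2004.

\bibitem[MSW11]{MSW}
G.~Musiker, R.~Schiffler, and L.~Williams.
Positivity for cluster algebras from surfaces.
\emph{Adv. Math.}, 227, 2011.

\bibitem[MW20]{MusikerWright}
G.~Musiker and K.~Wright.
Mixed dimer configuration model in type~$D$ cluster algebras.
arXiv:2010.08005.

\bibitem[PRS23]{PRS}
V.~Pilaud, N.~Reading, and S.~Schroll.
Posets for $F$-polynomials in cluster algebras from surfaces.
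arXiv:2311.06033.

\bibitem[Pro05]{Propp}
J.~Propp.
The combinatorics of frieze patterns and Markoff numbers.
arXiv:math/0511633.

\bibitem[Sch08]{Schiffler}
R.~Schiffler.
A cluster expansion formula ($A_n$ case).
\emph{Electron. J. Combin.}, 15, 2008.

\bibitem[Wil20]{Wilson}
J.~Wilson.
Surface cluster algebra expansion formulae via loop graphs.
arXiv:2006.13218.

\bibitem[Yur19]{Yurikusa}
T.~Yurikusa.
Combinatorial cluster expansion formulas from triangulated surfaces.
\emph{Electron. J. Combin.}, 26(2), 2019.

\end{thebibliography}

\end{document}
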